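# The Gaussian Y-channel with up to five users: capacity to within half a bit

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

In the Y-channel, K users exchange private messages between all ordered pairs through one relay. Chaaban and Sezgin [1] determined the capacity region for K = 3, with reciprocal gains and equal powers, to within **7/6 bit per message**. I know of no smaller gap, and of no constant-gap description of the full Gaussian region for any K ≥ 4. The closest other results are these.

- The K-user sum capacity is known to within 2 log(K−1) bits [2].
- The subproblems with one communicating pair [3] or two disjoint pairs [4] are solved to within 1/2 bit.
- For the reciprocal four-user *deterministic* model, the genie-aided bounds give the capacity region [5]. Their tightness is also stated for the non-reciprocal four-user deterministic model [6] and for the K-user degrees-of-freedom region [7]. Section 8 gives counterexamples to these last two statements.
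- For a noiseless downlink common to all users, cycle codes are optimal for at most four users [8, 9].

This paper proves the following.

1. In the setting of [1], the gap falls from 7/6 to **0.424** bit.
2. The gap is at most **1/2** bit for three or four users with arbitrary gains and powers. The same holds for five users whenever one user is strongest in both directions, which includes the five-user version of the model of [1].
3. The four- and five-user results need new converse inequalities. The genie-aided bounds alone leave an unbounded gap.
4. For every K, a class of rate vectors containing all symmetric ones is settled to within 3/2 bits.

Cycle coding comes from [1, 8]. The uplink uses compute-and-forward with successive cancellation [10–12] and random lattices [13]. The converse uses submodularity as in index coding [14].

## 2. Model and theorems

Logarithms are binary, and C(x) = ½ log(1+x). Let V = {1,…,K} with K ≥ 3, and let E be the set of arcs ij with i ≠ j. Arc ij carries an independent uniform message of rate R_ij from user i to user j. The real full-duplex channel is

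$$Y_r=\sum_i X_i+Z_r,\qquad Y_i=\sqrt{b_i}\,X_r+Z_i .$$

The noises are independent N(0,1), and b_i > 0. User i has average power a_i > 0, and the relay has average power 1. Every encoder may use its own past received symbols. Let 𝒞 be the closed capacity region. The model of [1] is K = 3 with a_i = b_i = h_i²P.

For A ⊆ E, let R(A) be the sum of the rates in A. For S ⊆ V, let out(S), in(S) and E(S) be the sets of arcs with tail, head and both ends in S, respectively. For an ordering π of S, let ⟨π⟩ be its set of backward arcs. For example, ⟨315⟩ = {13, 53, 51}.

The **genie region** 𝒢 consists of all R ≥ 0 such that, for every acyclic A ⊆ E,

$$R(A)\le \min\Big\{C\Big(\big(\textstyle\sum_{i\text{ a tail in }A}\sqrt{a_i}\big)^2\Big),\ C\big(\sum_{i\text{ a head in }A}b_i\big)\Big\}.$$

### Cuts

Sort the a_i as α_1 ≤ … ≤ α_K and the b_i as β_1 ≤ … ≤ β_K. This gives each user an uplink rank and a downlink rank. Let U_j and D_j be the sets of the j weakest users in the two rankings. Call the channel **admissible** if K ≤ 4, or if K = 5 and U_4 = D_4.

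There are 2K *cuts* c, each with a user set S_c, an arc set A_c and a number N_c.

| Cut of size j | S_c | A_c | N_c |
|---|---|---|---|
| uplink | U_j | out(U_j) | C((Σ_{i≤j} √α_i)²) |
| downlink | D_j | in(D_j) | C(Σ_{i≤j} β_i) |

When j = K ≤ 4, omit the term i = 1 from both sums. Put m_c = j(2K−j−1)/2.

### The polytope

For a vector L = (L_c), put δ_c = R(A_c) − L_c. Let 𝒫(L) be the set of R ≥ 0 that satisfy the following inequalities **under every relabelling of the users**. Labels are unrelated to ranks.

**(0)** For every cut c and every ordering π of S_c: δ_c ≤ R⟨π⟩.

**(I)** If K = 5, S_c = V and S_{c′} = {1,2,3,4}:
$$\delta_c+\delta_{c'}\le R\langle2341\rangle+R\langle4123\rangle+R_{15}+R_{35}+R_{52}+R_{54}.$$

**(II)** If K = 5, S_c = V and S_{c′} = {1,3,5}:
$$\delta_c+\delta_{c'}\le R\langle12345\rangle+R_{13}+R_{35}+R_{51}.$$

**(III)** If c is an uplink cut with S_c = {1,2,3} and c′ is a downlink cut with S_{c′} = {1,2,4}:
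$$\delta_c+\delta_{c'}\le R_{12}+R_{21}+R_{13}+R_{14}+R_{32}+R_{42}.$$

Family (0) says that every acyclic subset of A_c has rate at most L_c. Families (I)–(III) are new.

Every one of these inequalities is *balanced*: the coefficients of R_ij and R_ji on the right add up to the number of cuts on the left that contain both i and j. Since |A_c| − m_c is the number of unordered pairs in S_c, it follows that

$$R\in\mathcal P(L),\quad R\ge g\mathbf 1\quad\Longrightarrow\quad R-g\mathbf 1\in\mathcal P(L-gm).\tag{1}$$

**Theorem 1.** For every admissible channel, with g = 1/2,
$$\mathcal P\big([N-gm]^+\big)\subseteq\mathcal C\subseteq\mathcal P(N)\cap\mathcal G .$$
In particular, for every R ∈ 𝒫(N), the vector R − g**1** is achievable whenever it is nonnegative. If K = 3 and a_i = b_i for all i, the same holds with g = ⅓ log(1+√2) < 0.424.

This is the gap convention of [1]. The next theorem uses the stricter convention that also covers points with small or zero coordinates.

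**Theorem 2.**

(a) For an admissible channel and R ∈ 𝒫(N) ∩ 𝒢, the vector [R − γ**1**]⁺ is achievable, with γ = 3/4 for K = 3 and γ = 2 for K = 4, 5.

(b) Let K and the gains be arbitrary. Suppose R ∈ 𝒢 and the directed cycles of {ij : R_ij > R_ji} are pairwise arc-disjoint. Then [R − (3/2)**1**]⁺ is achievable.

Part (b) covers symmetric rates, and any number of disjoint communicating pairs. For one or two pairs, [3, 4] give a better constant.

## 3. The converse

Fix a sequence of codes with length n → ∞ and vanishing error probability. Identify an arc set with its messages, and write

$$H_S(\cdot\mid\cdot)=\tfrac1nH(\cdot\mid\cdot\,,Y_S^n).$$

Then H_V ≤ H_S. Terms that tend to zero are omitted throughout this section.

Fano's inequality gives H_S(in(v) | out(v)) = 0 for v ∈ S. So inside H_S, an arc set containing out(v) *yields* in(v) at no cost. In particular, for any ordering π of S, the set ⟨π⟩ ∪ in(V∖S) yields E: let the users of S decode from last to first.

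**Uplink.** Condition on the downlink noises Z_V^n and on out(V∖S). The relay's past outputs then determine the current input of every user outside S. The chain rule and the Gaussian entropy bound, followed by Jensen's and Minkowski's inequalities, give

$$\tfrac1n I\big(\mathrm{out}(S);Y_r^n,Z_V^n\mid \mathrm{out}(V\setminus S)\big)\le\tfrac1n\sum_tC\Big(\mathbb E\big(\textstyle\sum_{i\in S}X_{it}\big)^2\Big)\le C\Big(\big(\sum_{S}\sqrt{a_i}\big)^2\Big).$$

The pair (Y_r^n, Z_V^n) determines Y_V^n, and out(V∖S) yields E∖E(S). Hence

$$R(\mathrm{out}(S))-C\Big(\big(\textstyle\sum_S\sqrt{a_i}\big)^2\Big)\le H_V(\langle\pi\rangle\mid E\setminus E(S))\le H_S(\langle\pi\rangle\mid \mathrm{in}(V\setminus S)).\tag2$$

**Downlink.** We have I(E; Y_S^n) ≤ Σ_t [h(Y_{S,t}) − h(Z_{S,t})] ≤ nC(Σ_S b_i). Hence

$$R(\mathrm{in}(S))-C\big(\textstyle\sum_S b_i\big)\le H_S(E)-R(\mathrm{in}(V\setminus S))\le H_S(\langle\pi\rangle\mid \mathrm{in}(V\setminus S)).\tag3$$

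The right sides of (2) and (3) are at most R⟨π⟩. This proves R ∈ 𝒢. It also proves (0) for L = N, since an acyclic set has at most K−1 tails and at most K−1 heads.

We now prove the new families for L = N. In (I) and (II), inequalities (2) and (3) give δ_c ≤ H_V(E).

**Proof of (I) when c′ is an uplink cut.** The set J = ⟨2341⟩ ∪ {15} contains out(1), so it yields 51. By (2),

$$\delta_{c'}\le H_V(J\mid 51)\le R(J)-H_V(51).$$

Also,

$$H_V(E)=H_V(\langle41253\rangle)\le H_V(51)+R\langle4123\rangle+R_{35}+R_{52}+R_{54}.$$

Add these two inequalities.

**Proof of (I) when c′ is a downlink cut.** Let S = {1,2,3,4}.

- The set J_1 = ⟨2341⟩ ∪ {15,35,45} yields E∖{25,52} through users 1, 4, 3.
- The set J_2 = ⟨4123⟩ ∪ {15,25,35} yields E∖{45,54} through users 3, 2, 1.

Put B = E∖{25,52,45,54}. Then B ∪ {52,54} yields E through user 5. By submodularity,

$$R(J_1)+R(J_2)\ge H_S(E)+H_S(B)\ge H_S(E)+H_V(E)-R_{52}-R_{54}.$$

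Now use δ_{c′} ≤ H_S(E) − R(in(5)) from (3).

**Proof of (II).** Put S = {1,3,5}, F = ⟨315⟩, and

$$J=\mathrm{out}(5)\cup\{41,42,43,13\},\qquad J'=\{31,32,35,51,21\}.$$

By (2) or (3), δ_{c′} ≤ H_S(F | 34). The set J′ ∪ {34} yields F through user 3, so

$$H_S(F\mid34)+H_S(J'\mid F,34)=H_S(J'\mid34)\le R(J').$$

The set J contains F and yields 34 through users 5 and 4. Moreover, J ∪ J′ contains ⟨12345⟩, which yields E. Therefore

$$H_S(J'\mid F,34)\ge H_V(J'\mid J)\ge H_V(E)-R(J).$$

Thus δ_c + δ_{c′} ≤ R(J) + R(J′), which is (II).

**Proof of (III).** Put U = {1,2,3} and D = {1,2,4}. Let B be the set of arcs from 1 to V∖D. By (3) with ordering 124,

$$\delta_{c'}\le R_{21}+R_{42}+H_D(41\mid B).$$

By (2) with ordering 231, and since {41} ∪ B ⊆ {13} ∪ (E∖E(U)),

$$\delta_c\le R_{32}+R_{13}+H_V(12\mid 13,E\setminus E(U))\le R_{32}+R_{13}+H_D(12,14\mid41,B).$$

The set {12,14} ∪ B = out(1) yields 41. So the two H_D terms sum to H_D(12,14 | B) ≤ R_12 + R_14. This proves (III), and hence the outer bound of Theorem 1. ∎

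## 4. One cycle packing for all cuts

A *packing* gives nonnegative weights to directed cycles, including 2-cycles, so that the total weight through each arc ij is at most R_ij. Let y(S) be the total weight of the cycles lying inside S.

**Lemma 3.** For an admissible channel, suppose real numbers δ_c and rates R ≥ 0 satisfy (0)–(III). Then some packing has y(S_c) ≥ δ_c for every cut c.

**Proof.** Give each 2-cycle the weight min(R_ij, R_ji). Subtract this weight from both rates, and from δ_c for every cut containing i and j. By balance, the inequalities still hold. So we may assume that R is supported on a tournament T. Topological sorting then turns (0) into

$$\delta_c\le R(F)\quad\text{whenever }F\text{ meets every cycle of }T[S_c].\tag4$$

Write δ(S) for the largest δ_c with S_c = S, or −∞ if there is no such cut.

For K ≤ 4, put W = V and ignore all conditions involving z below. For K = 5, label the common strongest user 5, and put W = V∖{5} and z = δ(V). Every cut with S_c ≠ V then lies in W.

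We first pack cycles inside W. For K = 5 we then add cycles through user 5, by splitting that vertex into a source and a sink and taking a maximum flow in the unused capacity. For X ⊆ W, let

$$\kappa(X)=R(5\to W\setminus X)+R(X\to W\setminus X)+R(X\to5).$$

The arcs counted here meet every cycle through 5, and every cycle with vertices in both X and W∖X. Suppose each cycle Γ inside W has weight y_Γ and has e_Γ(X) arcs leaving X. By the max-flow min-cut theorem, we can reach

$$y(V)=\min_{X\subseteq W}\Big[\kappa(X)+\sum_\Gamma y_\Gamma\big(1-e_\Gamma(X)\big)\Big].\tag5$$

**Case 1: T[W] has at most one cycle.** If there is one, it is a triangle, and we give it the smallest rate among its arcs. By (4), this satisfies all cuts inside W. Each bracket in (5) equals κ(X), plus that smallest rate if X does not split the triangle. So each bracket is at least z, again by (4).

**Case 2: T[W] has more than one cycle.** Then T[W] is the strongly connected tournament on four vertices, which is unique up to isomorphism. Label its arcs

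$$12,\ 23,\ 31,\ 24,\ 41,\ 34.$$

Its cycles are (123), (124) and (1234). Give them weights x_1, x_2 and x_3. The sum in (5) takes the following values.

| X | Sum in (5) | Smaller κ(X) in the row |
|---|---|---|
| ∅, W | x_1+x_2+x_3 | k_0 |
| {4}, {1,2,3} | x_1 | k_1 |
| {3}, {1,2,4} | x_2 | k_2 |
| {1,3}, {2,4} | −x_3 | k_3 |
| all others | 0 | |

In the last two rows, X splits all three cycles, so κ(X) ≥ z by (4). Cuts containing no cycle have δ_c ≤ 0. It therefore suffices to find feasible weights with

$$x_1\ge\lambda_1:=\max\{0,\delta(123),z-k_1\},\qquad x_2\ge\lambda_2:=\max\{0,\delta(124),z-k_2\},$$
$$x_3\le k_3-z,\qquad x_1+x_2+x_3\ge\lambda:=\max\{\delta(W),z-k_0\}.$$

We need three facts.

**(a)** λ_1 ≤ min(R_12, R_23, R_31) and λ_2 ≤ min(R_12, R_24, R_41). Also λ ≤ R(F) for every F that meets all three cycles.

All of these follow directly from (4).

**(b)** λ_1 + λ_2 ≤ R_12.

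In view of (a), four combinations remain.

- Inequality (III), with labels 3 and 4 exchanged if necessary, gives δ(123) + δ(124) ≤ R_12.
- Substitute (3,5,2,4,1) and (2,4,1,5,3) for (1,2,3,4,5) in (II). The right sides become κ(124) + R_12 and κ(3) + R_12. Hence δ(123) + z − k_2 ≤ R_12.
- The substitutions (4,5,2,3,1) and (2,3,1,5,4) give κ(123) + R_12 and κ(4) + R_12. Hence δ(124) + z − k_1 ≤ R_12.
- Finally, we need 2z ≤ k_1 + k_2 + R_12. Expanding κ gives
$$\kappa(3)+\kappa(4)\ge\kappa(34)+\kappa(\emptyset),\qquad \kappa(123)+\kappa(124)\ge\kappa(12)+\kappa(W),$$
$$\kappa(3)+\kappa(123)+R_{12}=\kappa(13)+\kappa(23),\qquad \kappa(4)+\kappa(124)+R_{12}=\kappa(14)+\kappa(24).$$
Every two-element X has κ(X) ≥ z, and (4) gives k_0 + R_12 ≥ z. The claim follows.

**(c)** λ ≤ R_31 + R_24 + k_3 − z.

Use (I) with the labellings (1,2,3,4,5) and (2,3,4,1,5). Its right side becomes κ(X) + R_31 + R_24, for X = {1,3} and X = {2,4} respectively. This bounds δ(W) + z as required.

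Adding R(out(5)) = κ(∅) to the right side of (I) gives R⟨23451⟩ + R⟨41253⟩. Adding R(in(5)) = κ(W) instead gives R⟨25341⟩ + R⟨45123⟩. Under either labelling, both sums are at least 2z by (0). This bounds (z − k_0) + z and proves (c).

Now start from (x_1, x_2, x_3) = (λ_1, λ_2, 0), which is feasible by (a) and (b). Raise x_1 as far as the rates allow, then x_2, then x_3. Stop x_3 also if it reaches k_3 − z ≥ 0.

If arc 12 is saturated, the total weight is R_12. Otherwise x_1 = min(R_23, R_31) and x_2 = min(R_24, R_41), and the total weight is

- R_23 + min(R_24, R_41), if arc 23 is saturated;
- R_41 + min(R_23, R_31), if arc 41 is saturated;
- R_31 + R_24 + min(R_34, k_3 − z), if neither is.

By (a) and (c), the total is at least λ in every case. ∎

## 5. From a packing to a Gaussian code

This section holds for every K. The scheme of [1] uses a separate layer for each type of packet. We use one layer per user rank, and share it in time so that at most two users occupy it at once.

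Put α_0 = 0 and ν_j = 1 + 2α_{j−1}. Put t_j = 2 for j < K and t_K = 1. Define

$$r_j=\Big[\tfrac12\log\Big(\frac1{t_j}+\frac{\alpha_j-\alpha_{j-1}}{\nu_j}\Big)\Big]^+,\qquad u_j=r_1+\dots+r_j .$$

The u_j are nonnegative and nondecreasing. Telescoping gives

$$u_j\ge C(2\alpha_j)-\frac j2\quad(j\le K),\qquad u_K\ge C(\alpha_{K-1}+\alpha_K)-\frac{K-1}2.\tag6$$

**Lemma 4.** For each layer j with r_j > 0, fix a rate 0 < r′_j < r_j and assign t_j distinct users of uplink rank at least j. Let p ∈ [n, 2n] be prime. Each user assigned to layer j holds a word of ⌈nr′_j/log p⌉ symbols of 𝔽_p for that layer. Then in n channel uses the relay can recover the sum of the words in every layer, with error probability tending to zero.

**Proof.** Consider one layer, drop its index, and let k be the word length. Put q = (1−ε)(α_j − α_{j−1}). For small ε > 0, we can choose σ with

$$\frac{tq\nu}{tq+\nu}<\sigma^2<tq,\qquad r'<\tfrac12\log(q/\sigma^2).$$

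Let B ⊂ ℝⁿ be the centred ball of radius √(nq), and put τ = 4√(nq). For a small η > 0, choose k′ with p^{k′} vol(B)/τⁿ = 2^{ηn+o(n)}. Draw a uniform matrix G ∈ 𝔽_p^{n×(k+k′)}. Give each assigned user an independent dither d, uniform modulo τℤⁿ.

*Encoding.* A user with word w looks for v ∈ 𝔽_p^{k′} and a codeword X ∈ B with

$$X\equiv(\tau/p)\,G(w,v)+d\pmod{\tau\mathbb Z^n}.$$

Given d modulo (τ/p)ℤⁿ, the p^{k′} candidates are pairwise independent and uniform on a shifted grid. The grid cells have bounded diameter. So each candidate lies in B with probability 2^{o(n)} vol(B)/τⁿ, and by Chebyshev's inequality encoding succeeds with probability tending to one.

Each user sends the sum of its codewords. It sends zero if encoding fails or if this sum violates its power constraint.

*Decoding.* The relay works from the top layer down. Let Y be its signal after the higher layers have been subtracted, and put θ = tq/(tq+ν). It looks for the unique pair (s, x) ∈ 𝔽_p^{k+k′} × ℝⁿ with

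$$x\equiv(\tau/p)Gs+\textstyle\sum d\pmod{\tau\mathbb Z^n},\qquad\|\theta Y-x\|^2\le n\sigma^2.$$

The correct pair is (Σ(w,v), ΣX). It gives both the desired sum and the real signal to subtract.

Let Z = θY − ΣX, with the higher layers removed correctly. Since 2σ√n < τ, each s admits at most one x. So after successful encoding, failure requires one of these events:

1. A user's sum of codewords violates its power constraint.
2. In some layer, ‖Z‖² > nσ².
3. In some layer, (τ/p)Gs lies within σ√n of Z modulo τℤⁿ for some s ≠ 0.

First suppose that all codewords were independent, uniform on their balls, and independent of the matrices. Independent spherically symmetric vectors are nearly orthogonal, except with exponentially small probability. The powers of a user of rank j sum to at most (1−ε)α_j. The power of Z is at most θ²ν + (1−θ)²tq = tqν/(tq+ν) < σ². So events 1 and 2 have exponentially small probability, with an exponent independent of η. By the union bound, event 3 has probability at most

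$$2^{\,n\left(r'+\eta-\frac12\log(q/\sigma^2)\right)+o(n)}$$

in each layer.

In the actual code, the codewords are independent given the matrices and the words. By a union bound over v, each has density at most p^{k′}/τⁿ on the event that its encoding succeeds. This is 2^{ηn+o(n)} times the uniform density on B. The actual probabilities of events 1–3 therefore exceed those above by a factor of at most 2^{2Kηn+o(n)}. They vanish for small η.

Every realization obeys the power constraints, so the matrices and dithers can be fixed. ∎

Given a packing, define the *load* of cut c as R(A_c) − y(S_c). Write T_j^↑ and T_j^↓ for the loads of the two cuts of size j, and put T_0^↓ = 0.

**Proposition 5.** R is achievable if it has a packing with

$$T_j^\uparrow\le u_j\ \text{ for all }j,\qquad \sum_{j:\,T_j^\downarrow>T_{j-1}^\downarrow}\frac{2^{2T_j^\downarrow}-1}{\beta_j}\le1.\tag7$$

Users who send nothing may be removed from the uplink ranking before the u_j are computed.

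**Proof.** Split the messages according to the packing. On each cycle, user v owns a piece w_v intended for its successor. Its rate is the weight of the cycle. Leftover pieces travel uncoded.

*Uplink.* On each cycle, let v* have the highest uplink rank. For every other user v on the cycle, form the packet w_v − w_{v*} and assign it to v. Assign uncoded pieces to their senders. The packets assigned to U_j have total rate T_j^↑, because a cycle saves one of these packets exactly when it lies inside U_j.

Fill layers 1, 2, … with packets in increasing order of the assigned user's rank, sharing each layer in time. Since T_j^↑ ≤ u_j, a packet of rank j uses only layers at most j. All of its senders may use those layers, and layer K receives only uncoded pieces. When an uncoded piece occupies a two-user layer, another eligible user contributes the zero word. Lemma 4, applied block by block, delivers all packets. Rounding and the strict inequalities in Lemma 4 cost an arbitrarily small rate.

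*Downlink.* The relay now knows all differences of pieces on each cycle. To every user v on the cycle, except the one of highest downlink rank, it addresses w_{pred(v)} − w_v. It addresses uncoded pieces to their receivers. The rate addressed to rank j is ρ_j = T_j^↓ − T_{j−1}^↓.

We use superposition coding for the Gaussian broadcast channel [15]. Let P_j be the total power of layers j,…,K, with P_{K+1} = 0. Every user can decode its own layer and those of all weaker users if

$$2^{2\rho_j}\le\frac{1+\beta_jP_j}{1+\beta_jP_{j+1}}\quad\text{for all }j.$$

Solving with equality gives P_1 = Σ_j (2^{2T_j^↓} − 2^{2T_{j−1}^↓})/β_j, which is at most 1 by (7).

Each addressed user recovers its predecessor's piece. The strongest user on a cycle decodes all the other differences on that cycle. The differences sum to zero, so it obtains its own as well. The relay works one superblock behind the users, at negligible cost in rate. ∎

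## 6. Proof of Theorem 1

Let R ∈ 𝒫([N − gm]⁺). Lemma 3 gives a packing whose loads are at most [N_c − gm_c]⁺. We check (7), first for g = 1/2.

For the uplink, it suffices to show 2^{2(N_c−u_j)} ≤ 2^{m_c}. By (6), the left side is at most 2 for j = 1, and at most j²2^{j−1} for j ≥ 2. For j = K, suppose the sum defining N_c has t terms. By Cauchy–Schwarz, its square is at most (1+(t−1)²)(α_{K−1}+α_K). So the left side is at most 2^{K−1}(1+(t−1)²).

For the downlink, a cut whose sum has t terms contributes at most t·2^{−2gm_c} to (7). The resulting bounds are:

| K | Bounds on 2^{2(N_c−u_j)} | 2^{m_c} | Bound on the downlink sum |
|---|---|---|---|
| 3 | 2, 8, 8 | 4, 8, 8 | 1/4 + 2/8 + 2/8 |
| 4 | 2, 8, 36, 40 | 8, 32, 64, 64 | 1/8 + 2/32 + 3/64 + 3/64 |
| 5 | 2, 8, 36, 128, 272 | 16, 128, 512, 1024, 1024 | 1/16 + 2/128 + 3/512 + 4/1024 + 5/1024 |

So (7) holds in every row.

Now let K = 3, a = b and g = ⅓ log(1+√2). The first uplink condition holds because 2g > 1/2. For the second, (6) and u_2 ≥ u_1 give 2^{2u_2} ≥ max{α_1+½, (α_2+½)/2}. Therefore

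$$1+(\sqrt{\alpha_1}+\sqrt{\alpha_2})^2\le\Big(\sqrt{\alpha_1+\tfrac12}+\sqrt{\alpha_2+\tfrac12}\Big)^2\le(1+\sqrt2)^2\,2^{2u_2},$$

which says N_c − 3g ≤ u_2. For the third,

$$T_3^\uparrow=T_3^\downarrow\le[C(\alpha_2+\alpha_3)-3g]^+\le u_3,$$

because 3g > 1. The downlink sum is at most (1+√2)^{−4/3} + 4(1+√2)^{−2} < 0.309 + 0.687 < 1.

This proves the inner bound. Section 3 gives the outer bound, and (1) gives the gap statement. ∎

**Corollary 6.** In the linear deterministic model of [1], with admissible uplink and downlink rankings, the capacity region is exactly 𝒫(L). Here L_c is the largest number of levels of a user in S_c, in the direction of c.

**Proof.** The two mutual information bounds in Section 3 become L_c, and the rest of the converse is unchanged. For achievability, use Lemma 3 and the packets of Proposition 5. Layer j consists of the bit levels available to rank j but not to rank j−1. ∎

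## 7. Proof of Theorem 2

Let R′ = [R − γ**1**]⁺, with support E′. For a cut c of size j, choose an acyclic F_c ⊆ A_c ∩ E′ of largest R′-weight, and put k = |F_c|. Family (0) for R′ says that R′(F_c) ≤ L_c. Since R ∈ 𝒢,

$$R'(F_c)\le C(k^2\alpha_j)-\gamma k\ \text{ (uplink)},\qquad R'(F_c)\le C(k\beta_j)-\gamma k\ \text{ (downlink)}.\tag8$$

**Three users, γ = 3/4.** Suppose first that E′ lies within one pair of users. The two-way relay theorem [3] achieves the rates [min(C(a_i), C(b_j)) − ½]⁺ from i to j in both directions at once, which suffices.

Otherwise k ≥ 2 for both cuts of size 3. Lemma 3 gives a packing with loads at most R′(F_c). The uplink conditions hold as follows.

- For j = 1, the load is at most [C(α_1) − 3/4]⁺ ≤ u_1.
- For j ≥ 2 and k ≥ 2, it is at most N_c − 3/2 ≤ u_j, by Section 6.
- For j = 2 and k ≤ 1, it is at most [C(α_2) − 3/4]⁺. If this is positive, then α_2 > 1, and it is at most C(2α_2) − 1 ≤ u_2.

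By (8), each downlink term in (7) is at most k·2^{−3k/2}. The sum is at most 2·2^{−3/2} + 1/4 < 1.

**General K, γ ≥ 3/2.** Let e_c count the users of S_c that send in E′ if c is an uplink cut, or that receive in E′ if c is a downlink cut. Set

$$L_c=[C(2\alpha_j)-e_c/2]^+\ \text{ (uplink)},\qquad L_c=C(2^{-e_c}\beta_j)\ \text{ (downlink)}.$$

Any packing for R′ with loads at most L satisfies (7). For the uplink, remove the silent users and apply (6). For the downlink, the sum is at most Σ_{e≥1} 2^{−e} = 1.

By maximality, every user counted by e_c is an endpoint of an arc of F_c. So e_c ≤ 2k. Since k² ≤ 2^{k+1} and k ≤ 2^k, (8) gives R′(F_c) ≤ L_c. Thus R′ satisfies (0).

**Part (b).** Pack all 2-cycles maximally. The remaining support lies in {ij : R_ij > R_ji}, so its cycles are arc-disjoint. Give each of them its smallest remaining rate. This packing has y(S) = min_π R′⟨π⟩ for every S. Its loads are therefore R′(F_c) ≤ L_c.

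**Four or five users, γ = 2.** It remains to check (I)–(III) for R′ and L. For cuts of size j ≥ 2, we have N_c − L_c ≤ ½ log(j²2^{j−1}). Summed over the two cuts, this is less than 8 in (I) and (II), and less than 6 in (III).

Each of these inequalities can be written as R(B) + R(B′) ≤ L_c + L_{c′}. Each of B and B′ consists of a tournament on the users of its cut, together with that cut's arcs to or from the other users. One tournament is transitive. The other is as follows.

- In (I), the transitive order is 24513, and the other tournament is {12, 23, 34, 41, 31, 42}. Each of its cycles contains 23, which lies in both tournaments.
- In (II), the transitive order is 12345, and the other tournament is {15, 53, 31}. Arc 15 lies in both.
- In (III), the transitive order is 241, and the other tournament is {12, 23, 31}.

If E′ contains no cycle of the non-transitive tournament, the inequality follows from (0). Otherwise, passing from R to R′ lowers the left side by at least 4γ = 8 in (I) and (II), and by at least 3γ = 6 in (III). Since R ∈ 𝒫(N), it follows that R′ ∈ 𝒫(L). Lemma 3 completes the proof. ∎

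## 8. The genie bounds do not suffice

Let ℓ = ½ log ρ, with ρ → ∞. In each example below, the listed arcs have rate r and all others have rate zero.

| Family | Arcs | Gains | Resulting bound |
|---|---|---|---|
| (I) | 12, 23, 34, 41, 51, 25, 53, 45 | a = b = (ρ⁵, ρ⁵, ρ⁵, ρ⁵, ρ⁶) | 12r ≤ 11ℓ + O(1) |
| (II) | 12, 23, 34, 45, 15, 53, 31 | a = b = (ρ⁴, ρ⁵, ρ⁴, ρ⁵, ρ⁴) | 10r ≤ 9ℓ + O(1) |
| (III) | 12, 23, 31, 24, 41 | a = (ρ³, ρ³, ρ³, ρ⁴), b = (ρ³, ρ³, ρ⁴, ρ³) | 7r ≤ 6ℓ + O(1) |

In the three rows, an acyclic set of listed arcs has at most 6, 5 and 4 members, respectively. If all its tails are weak in the uplink, or all its heads are weak in the downlink, it has at most 5, 4 and 3. So r = ℓ lies in 𝒢 in every row, and the gap between 𝒢 and 𝒞 is unbounded.

In the deterministic version of the third example, the numbers of levels are the exponents of ρ, and Corollary 6 gives r ≤ 6/7. The region stated in [6, Theorem 2] contains r = 1, so it is too large.

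For six users, the genie bounds fail even when all gains equal ρ. Put rate r on the eleven arcs

$$12,\ 23,\ 31,\ 34,\ 42,\ 45,\ 53,\ 36,\ 65,\ 26,\ 51,$$

which form a Möbius ladder in the sense of [16]. Each arc lies on at most two of the five cycles (123), (234), (345), (365), (1265). So acyclic sets have at most eight of these arcs, and 𝒢 allows r = ℓ/8.

Put A = {12, 65}. The set {65, 23} yields A ∪ {23}, and {12, 53} yields A ∪ {53}. Both A ∪ {23, 53} and A ∪ {34} yield E. Submodularity gives H_V(E) + H_V(A) ≤ 4r, and we also have H_V(E) ≤ H_V(A) + r. Hence H_V(E) ≤ 5r/2, and (3) gives 17r/2 ≤ ℓ + O(1). The permutation bounds of [7] therefore do not describe the single-antenna degrees-of-freedom region for K ≥ 6.

This paper does not determine the full region for K ≥ 6, or for K = 5 when no user is strongest in both directions. I do not claim that the constants are optimal.

## References

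1. A. Chaaban, A. Sezgin, *The approximate capacity region of the Gaussian Y-channel*, arXiv:1310.1732.
2. A. Chaaban, A. Sezgin, A. S. Avestimehr, *Approximate sum-capacity of the Y-channel*, arXiv:1305.5376.
3. W. Nam, S.-Y. Chung, Y. H. Lee, *Capacity of the Gaussian two-way relay channel to within 1/2 bit*, arXiv:0902.2438.
4. X. Yuan, H. Xin, S.-C. Liew, Y. Li, *Capacity of the Gaussian two-pair two-way relay channel to within 1/2 bit*, arXiv:1704.04641.
5. A. A. Zewail, M. Nafie, Y. Mohasseb, H. El Gamal, *The deterministic multicast capacity of 4-node relay networks*, arXiv:1304.4464.
6. A. A. Zewail, Y. Mohasseb, M. Nafie, H. El Gamal, *Using network coding to achieve the capacity of deterministic relay networks with relay messages*, arXiv:1404.4761.
7. A. Chaaban, A. Sezgin, *Cyclic communication and the inseparability of MIMO multi-way relay channels*, arXiv:1510.03380.
8. M. J. Neely, A. Saber Tehrani, Z. Zhang, *Dynamic index coding for wireless broadcast networks*, arXiv:1108.1977.
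9. H. Yu, M. J. Neely, *Duality codes and the integrality gap bound for index coding*, arXiv:1307.2295.
10. M. P. Wilson, K. Narayanan, H. D. Pfister, A. Sprintson, *Joint physical layer coding and network coding for bidirectional relaying*, IEEE Trans. Inf. Theory, 2010.
11. B. Nazer, M. Gastpar, *Compute-and-forward: harnessing interference through structured codes*, IEEE Trans. Inf. Theory, 2011.
12. B. Nazer, *Successive compute-and-forward*, International Zurich Seminar on Communications, 2012.
13. H.-A. Loeliger, *Averaging bounds for lattices and linear codes*, IEEE Trans. Inf. Theory, 1997.
14. A. Blasiak, R. Kleinberg, E. Lubetzky, *Broadcasting with side information: bounding and approximating the broadcast rate*, IEEE Trans. Inf. Theory, 2013.
15. T. M. Cover, J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006, Chapter 15.
16. M. Grötschel, M. Jünger, G. Reinelt, *On the acyclic subgraph polytope*, Mathematical Programming, 1985.
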